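\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\len}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tta}{\mathtt{a}}
\newcommand{\ttb}{\mathtt{b}}
\newcommand{\ttc}{\mathtt{c}}
\newcommand{\ttd}{\mathtt{d}}
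\newcommand{\MIX}{\mathrm{MIX}}
\newcommand{\MCFLwn}{\mathrm{MCFL}_{\mathrm{wn}}}
\newcommand{\Wpsi}{W_\psi}
\newcommand{\Gpsi}[1]{G_\psi[#1]}
\newcommand{\proofheading}[1]{%
  \par\addvspace{\medskipamount}\noindent\textbf{#1.}\enspace\ignorespaces}

\title[Yuyama's Theorems and the Kanazawa--Salvati Conjecture]{Short Proofs of Yuyama's Theorems\\ and of the Kanazawa--Salvati Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let \(\MIX_n\) be the language of words over \(n\) letters in which all letters occur equally often.
  Yuyama proved that \(\MIX_4\) is not a well-nested multiple context-free language.
  His proof combines a cofinality theorem for certain grammars \(G_\psi[r]\)
  with a theorem of Bishop--Elder--Evetts--Gallot--Levine on \(\MIX_2\).
  We give a short counting proof that uses neither result.
  It rests on one elementary lemma, which turns a well-nested derivation into a binary tree of sets of positions.
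  The same lemma yields the cofinality theorem without any transformation of grammars.
  A refinement of the counting argument shows that \(\MIX_3\), a word problem of \(\Z^2\),
  is not a well-nested multiple context-free language either.
  This proves the Kanazawa--Salvati conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{Background}

For \(n \geq 2\), let \(\MIX_n\) be the set of words over an \(n\)-letter alphabet in which all \(n\) letters occur equally often.
The best known case is
\[
  \MIX = \MIX_3 = \{w \in \{\tta, \ttb, \ttc\}^* \mid \len{w}_\tta = \len{w}_\ttb = \len{w}_\ttc\}.
\]

\subsubsection{Free word order and word problems}

In linguistics, \(\MIX\) tests how much freedom of word order a grammar formalism allows,
and it has been proposed that mildly context-sensitive formalisms should exclude it \cite{JVW91}.
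In group theory, \(\MIX_{d+1}\) arises as a word problem of \(\Z^d\).
Both subjects therefore ask which grammars generate these languages.

\subsubsection{The Kanazawa--Salvati conjecture}

In a multiple context-free grammar (MCFG) \cite{SMFK91}, nonterminals derive tuples of words.
The largest number of components is the dimension of the grammar.
Salvati \cite{Sal15} generated \(\MIX\) by an MCFG of dimension \(2\),
and dimension \(d\) suffices for \(\MIX_{d+1}\) by a theorem of Gebhardt, Meunier, and Salvati \cite{GMS22}.

The rules of these grammars interleave the components of two tuples.
A \emph{well-nested} MCFG may not do so.
Kanazawa and Salvati \cite{KS12} showed that no well-nested MCFG of dimension \(2\) generates \(\MIX\).
The \emph{Kanazawa--Salvati conjecture} makes the same assertion for every dimension \cite[Section~5]{Sal15}.
A detailed history is given in \cite[Section~1]{Yuy26}.

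\subsection{Main results}

Let \(\psi\colon \Sigma^* \to \Z^d\) be a surjective monoid homomorphism, where \(\Sigma\) is finite, and put \(\Wpsi = \psi^{-1}(\bm{0})\).
Yuyama \cite{Yuy26} introduced explicit well-nested MCFGs \(\Gpsi{r}\), recalled in Subsection~\ref{sec:grammars}, and proved two theorems.

\begin{theoremA}[Yuyama]
  If a well-nested MCFG \(G\) over \(\Sigma\) generates a subset of \(\Wpsi\),
  then \(L(G) \subseteq L(\Gpsi{r}) \subseteq \Wpsi\) for some \(r \geq 1\).
\end{theoremA}

\begin{theoremB}[Yuyama]
  No well-nested MCFG generates \(\MIX_4\), or the word problem \(O_3\) of \(\Z^3\).
\end{theoremB}

In \cite{Yuy26}, Theorem~A is obtained by binarizing \(G\), then constructing an equivalent grammar whose tuples all have \(\psi\)-value \(\bm{0}\),
and finally simulating that grammar.
Theorem~B is then reduced, by means of Theorem~A, to the theorem of Bishop--Elder--Evetts--Gallot--Levine \cite{BEEGL}
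that no non-branching MCFG generates \(\MIX_2\).
That theorem has a substantial proof of its own.
We know of no other earlier proof of Theorem~B.

We derive both theorems directly from one lemma about sets of positions, Lemma~\ref{lem:decomposition}.
Our proof of Theorem~B uses neither Theorem~A nor the result of \cite{BEEGL}.
Its idea is as follows.
For a suitable word, one branch of a derivation produces all the letters, boundedly many at a time.
In any long period, it produces a long factor, and this factor contains a long run of the letter \(\tta\).
Producing that run takes a shorter, but still long, period, during which the run is unfinished.
Repeating the argument inside that period, we reach a moment at which many runs are unfinished.
A tuple with boundedly many components cannot leave so many runs unfinished.

With one further counting step, the method also works for three letters.

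\begin{theoremC}
  No well-nested MCFG generates \(\MIX\), or the word problem \(O_2\) of \(\Z^2\).
\end{theoremC}

This is the Kanazawa--Salvati conjecture, which was left open in \cite{Yuy26}.
It implies Theorem~B, but we prove Theorem~B separately because that proof is much shorter.

Only two results are quoted without proof.
Dickson's lemma is used for Theorem~A.
Closure under inverse homomorphisms is used to pass from \(\MIX_n\) to other word problems.

\subsection{Structure of the paper}

Section~\ref{sec:preliminaries} contains the definitions and the lemma on sets of positions.
Sections~\ref{sec:a}, \ref{sec:b}, and~\ref{sec:c} prove Theorems~A, B, and~C, and each depends only on Section~\ref{sec:preliminaries}.
Section~\ref{sec:background} records which ideas come from earlier work, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Basic notation}

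Put \([n] = \{1, \dotsc, n\}\).
The \emph{positions} of a word \(z\) are the elements of \([\len{z}]\).
For a set \(X\) of positions, let \(z[X]\) be the subsequence of \(z\) at these positions.
When \(z\) is understood, \(\len{X}_a\) denotes the number of occurrences of the letter \(a\) in \(z[X]\), and \(\psi(X)\) means \(\psi(z[X])\).
We write \(\norm{\cdot}\) for the \(\ell^1\)-norm on \(\Z^d\).

An \emph{interval} is a possibly empty set of consecutive positions.
Removing an interval from a union of \(k\) intervals leaves a union of at most \(k + 1\) intervals.
Two disjoint sets of positions \emph{cross} if there are \(p_1 < p_2 < p_3 < p_4\) with \(p_1, p_3\) in one set and \(p_2, p_4\) in the other.

\begin{lemma}\label{lem:cross}
  Let \(X\) and \(Y\) be disjoint nonempty sets of positions.
  \begin{enumerate}
    \item If \(\min X < \min Y\), then \(X\) and \(Y\) cross if and only if some element of \(X\) lies between two elements of \(Y\).
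    \item If \(X\) and \(Y\) both meet each of three pairwise disjoint intervals, then they cross.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Any four alternating positions include an element of \(X\) between two elements of \(Y\).
  Conversely, such a triple preceded by \(\min X\) gives four alternating positions.

  (ii) Choose \(x_i \in X\) and \(y_i \in Y\) in the \(i\)-th interval from the left.
  By symmetry we may assume \(x_2 < y_2\), and then \(y_1 < x_2 < y_2 < x_3\).
\end{proof}

\subsection{Well-nested multiple context-free languages}

An \emph{MCFG} \(G\) over \(\Sigma\) has finitely many nonterminals, each with a positive arity, a start symbol \(S\) of arity \(1\), and finitely many rules
\[
  A(t_1, \dotsc, t_r) \gets B_1(x_{1,1}, \dotsc, x_{1,r_1}), \dotsc, B_f(x_{f,1}, \dotsc, x_{f,r_f}),
  \qquad f \geq 0.
\]
The \(x_{i,j}\) are distinct variables, and \(t_1 \dotsm t_r\) is a word in these variables and the letters of \(\Sigma\) in which no variable is repeated.
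Substituting tuples derivable from \(B_1, \dotsc, B_f\) for the variables turns \((t_1, \dotsc, t_r)\) into a tuple \emph{derivable from \(A\)}.
The rule applications that produce a tuple form its \emph{derivation tree}.
The language \(L(G)\) consists of the words derivable from \(S\).

As in \cite{Yuy26}, the grammar is \emph{well-nested} if every rule has the following two properties.
\begin{enumerate}[label=\textup{(W\arabic*)}]
  \item For each \(i\), the word \(x_{i,1} \dotsm x_{i,r_i}\) is a subsequence of \(t_1 \dotsm t_r\).
  \item No word \(x_{i,j} x_{i',j'} x_{i,l} x_{i',l'}\) with \(i \neq i'\), \(j < l\), and \(j' < l'\) is a subsequence of \(t_1 \dotsm t_r\).
\end{enumerate}
The languages of well-nested MCFGs form the class \(\MCFLwn\).
A grammar is \emph{non-branching} if \(f \leq 1\) in every rule.

\subsection{The languages \texorpdfstring{\(\MIX_n\) and \(O_d\)}{MIXn and Od}}\label{sec:generators}

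Define \(\psi_n\colon \{\tta_1, \dotsc, \tta_n\}^* \to \Z^{n-1}\) by
\[
  \psi_n(w) = (\len{w}_{\tta_1} - \len{w}_{\tta_n}, \dotsc, \len{w}_{\tta_{n-1}} - \len{w}_{\tta_n}).
\]
Then \(\MIX_n = \psi_n^{-1}(\bm{0})\), and any two letter counts of \(w\) differ by at most \(\norm{\psi_n(w)}\).
The first four letters are written \(\tta, \ttb, \ttc, \ttd\).

A \emph{word problem} of a group is the set of words over a finite monoid generating set that represent the identity.
Let \(O_d\) be the word problem of \(\Z^d\) over the standard basis vectors and their negatives.
If a finitely generated group contains \(\Z^d\) and \(L\) is one of its word problems, then \(\MIX_{d+1} = h^{-1}(L)\),
where the homomorphism \(h\) sends \(\tta_i\) to a word representing \(\psi_{d+1}(\tta_i)\).
The class \(\MCFLwn\) is closed under inverse homomorphisms \cite[Theorem~15]{SK08}.
Hence, for every such \(L\), and in particular for \(L = O_d\),
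\begin{equation}\label{eq:transfer}
  \MIX_{d+1} \notin \MCFLwn \implies L \notin \MCFLwn.
\end{equation}

\subsection{Decompositions}

Fix a homomorphism \(\psi\colon \Sigma^* \to \Z^d\).

\begin{definition}\label{def:decomposition}
  A set \(X\) of positions is \emph{\(k\)-tame} if it is a union of at most \(k\) intervals and \(\norm{\psi(X)} \leq k\).
  A \emph{\(k\)-decomposition} of a nonempty word \(z\) is a rooted binary tree whose nodes are nonempty sets of positions, such that
  \begin{enumerate}
    \item the root is \([\len{z}]\) and the leaves are singletons;
    \item every internal node is the disjoint union of its two children, and these do not cross;
    \item every node is \(k\)-tame, and so is \(X \setminus Y\) whenever \(Y\) is a descendant of \(X\).
  \end{enumerate}
\end{definition}

\begin{lemma}[Decomposition Lemma]\label{lem:decomposition}
  Let \(G\) be a well-nested MCFG with \(L(G) \subseteq \Wpsi\).
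  There is an integer \(k \geq 2\) such that every nonempty word of \(L(G)\) has a \(k\)-decomposition.
\end{lemma}

\begin{proof}
  For each nonterminal \(A\) that derives a tuple, fix one such tuple, and let \(u_A\) be the concatenation of its components.
  Let the integer \(m \geq 1\) bound the arities, the lengths \(\len{t_1 \dotsm t_r}\) in the rules,
  the norms \(\norm{\psi(u_A)}\), and the norms \(\norm{\psi(a)}\) for \(a \in \Sigma\).
  We show that \(k = 2m^2\) works.

  Fix a derivation tree of a nonempty word \(z \in L(G)\).
  For a vertex \(v\), let \(X_v\) be the set of positions whose letters are introduced at \(v\) or below it.
  Suppose that \(v\) derives \((w_1, \dotsc, w_r)\) from \(A\).
  By (W1) and induction from the root, \(w_1, \dotsc, w_r\) occupy disjoint intervals of \(z\), in this order, with union \(X_v\).
  Replacing the subtree at \(v\) by a derivation of the tuple fixed for \(A\) gives a word of \(L(G)\) with value \(\psi(z) - \psi(X_v) + \psi(u_A)\).
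  Hence \(\psi(X_v) = \psi(u_A)\), and \(X_v\) is \(m\)-tame.

  If \(X_v\) is nonempty, partition it into the nonempty sets \(X_{v'}\), where \(v'\) is a child of \(v\),
  and one singleton for each letter introduced at \(v\).
  There are at most \(m\) parts, and each is \(m\)-tame.
  No two parts cross.
  Indeed, a singleton crosses nothing, and four positions alternating between two children would come from four distinct variables that violate (W2).

  List the parts as \(Y_1, \dotsc, Y_p\) in increasing order of their least elements.
  By Lemma~\ref{lem:cross}(i), \(Y_i\) does not cross \(Y_1 \cup \dotsb \cup Y_{i-1}\).
  So we can form \(X_v\) by adjoining the parts one at a time, and all the partial unions are \(m^2\)-tame.
  Doing this at every vertex gives a binary tree with properties (i) and (ii) whose nodes are \(m^2\)-tame.
  The difference of two nested \(m^2\)-tame sets is \(2m^2\)-tame, which gives (iii).
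\end{proof}

\subsection{Branches and windows}

Let \(Z_1 \subset \dotsb \subset Z_T\) be a branch of a \(k\)-decomposition, read from a leaf to the root, and put \(Z_0 = \varnothing\).
We call \(t \in [T]\) a \emph{time} and \(P_t = Z_t \setminus Z_{t-1}\) a \emph{step}.
The steps are nonempty and partition the positions.
No two steps cross, since for \(s < t\) the step \(P_s\) is contained in the sibling \(Z_{t-1}\) of \(P_t\).

A \emph{window} is a nonempty set \(V\) of consecutive times.
Its steps are the \(P_t\) with \(t \in V\), and their union is denoted by \(P_V\).
This union has at least \(\len{V}\) elements, and it is \(k\)-tame by Definition~\ref{def:decomposition}(iii).
An interval \(R\) is \emph{unfinished} at time \(t\) if \(Z_t\) contains some but not all of \(R\).

\begin{lemma}\label{lem:unfinished}
  Fix a branch of a \(k\)-decomposition.
  \begin{enumerate}
    \item If an interval \(R\) meets more than \(M \geq 1\) steps of a window \(V\),
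      then \(V\) contains a window of size \(M\) throughout which \(R\) is unfinished.
    \item At most \(2k\) pairwise disjoint intervals are unfinished at any one time.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Let \(P_s\) and \(P_t\) be the first and last steps of \(V\) that meet \(R\).
  Then \(t - s \geq M\), and \(R\) is unfinished at the times \(s, \dotsc, t - 1\).

  (ii) An interval unfinished at time \(t\) contains two adjacent positions of which exactly one lies in \(Z_t\).
  Since \(Z_t\) is a union of at most \(k\) intervals, there are at most \(2k\) such pairs.
\end{proof}

\section{Proof of Theorem A}\label{sec:a}

We follow a decomposition upward and derive all but boundedly many positions of each node.

\subsection{The grammars \texorpdfstring{\(\Gpsi{r}\)}{Gpsi[r]}}\label{sec:grammars}

Let \(M_\psi\) consist of the nonempty words of \(\Wpsi\) that have no nonempty proper subsequence in \(\Wpsi\).
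A \emph{regrouping} of a tuple is obtained by dividing its components into consecutive, possibly empty, groups and concatenating each group.
Yuyama's grammar \(\Gpsi{r}\) has a start symbol \(S\), a nonterminal \(I\) of arity \(r\), and the following rules.
\begin{description}[style=unboxed,leftmargin=0pt]
  \item[Nullary rule] \(I(\varepsilon, \dotsc, \varepsilon) \gets\).
  \item[Letter insertion rules] \(I(u_1 x_1 v_1, \dotsc, u_r x_r v_r) \gets I(x_1, \dotsc, x_r)\),
    where \(u_i, v_i \in \Sigma \cup \{\varepsilon\}\) and \(u_1 v_1 \dotsm u_r v_r \in M_\psi\).
  \item[Unary regrouping rules] \(I(t_1, \dotsc, t_r) \gets I(x_1, \dotsc, x_r)\),
    where \((t_1, \dotsc, t_r)\) is a regrouping of \((x_1, \dotsc, x_r)\).
  \item[Binary rules] \(I(t_1, \dotsc, t_r) \gets I(x_1, \dotsc, x_r), I(y_1, \dotsc, y_r)\),
    where \((t_1, \dotsc, t_r)\) is a regrouping of \((x_1, \dotsc, x_i, y_1, \dotsc, y_r, x_{i+1}, \dotsc, x_r)\) for some \(0 \leq i \leq r\).
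  \item[Start rule] \(S(x_1 \dotsm x_r) \gets I(x_1, \dotsc, x_r)\).
\end{description}
The letters introduced by any one rule have total \(\psi\)-value \(\bm{0}\).
Hence so do the letters of any derivable tuple, and \(L(\Gpsi{r}) \subseteq \Wpsi\).

\subsection{Derivable sets of positions}

Fix \(r\) and a word \(z\).
A \emph{listing} of a set \(X\) of positions is a sequence \((X_1, \dotsc, X_s)\), with \(s \geq 1\), of disjoint intervals with union \(X\),
in which the nonempty members appear from left to right.
Its \emph{tuple} is \((z[X_1], \dotsc, z[X_s])\).
A listing is \emph{coarse} if its nonempty members are the maximal intervals of \(X\).
The tuple of a coarse listing of \(X\) is a regrouping of the tuple of every listing of \(X\).

Call \(X\) \emph{derivable} if it has a listing of length \(r\) whose tuple is derivable from \(I\).
In that case \(\psi(X) = \bm{0}\), and the unary regrouping rules derive the tuple of every coarse listing of \(X\) of length \(r\).
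The empty set is derivable by the nullary rule.

\begin{lemma}\label{lem:derivable}
  Let \(X\) be derivable and let \(Y\) be disjoint from \(X\).
  Then \(X \cup Y\) is derivable in each of the following cases.
  \begin{enumerate}
    \item \(Y\) is derivable, \(X\) and \(Y\) do not cross, and \(X \cup Y\) is a union of at most \(r\) intervals.
    \item \(z[Y] \in M_\psi\), and \(X\) is a union of at most \(r - \len{Y}\) intervals.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) We may assume that both sets are nonempty and \(\min X < \min Y\).
  Take coarse listings of length \(r\) of both sets.
  By Lemma~\ref{lem:cross}(i), inserting the listing of \(Y\) at a suitable place in that of \(X\) gives a listing of \(X \cup Y\).
  A binary rule regroups its tuple into the tuple of a coarse listing of length \(r\).

  (ii) List the maximal intervals of \(X\) and the singletons of \(Y\) from left to right, and append empty intervals to reach length \(r\).
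  Replacing the singletons of \(Y\) by empty intervals gives a coarse listing of \(X\).
  One letter insertion rule puts the letters of \(z[Y]\) back.
\end{proof}

Call a word \emph{zero-sum free} if none of its nonempty subsequences lies in \(\Wpsi\).

\begin{lemma}\label{lem:dickson}
  For every \(k\) there is \(K\) such that every zero-sum free word \(u\) with \(\norm{\psi(u)} \leq k\) has length at most \(K\).
\end{lemma}

\begin{proof}
  It suffices to treat one value of \(\psi(u)\).
  The vectors of letter counts of the zero-sum free words with this value form an antichain in \(\N^\Sigma\) under the coordinatewise order.
  Indeed, the difference of two distinct comparable vectors would count the letters of a nonempty subsequence of the longer word with value \(\bm{0}\).
  By Dickson's lemma \cite{Dic13}, every antichain in \(\N^\Sigma\) is finite.
\end{proof}

\begin{theoremA}
  If a well-nested MCFG \(G\) over \(\Sigma\) generates a subset of \(\Wpsi\),
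  then \(L(G) \subseteq L(\Gpsi{r}) \subseteq \Wpsi\) for some \(r \geq 1\).
\end{theoremA}

\begin{proof}
  Take \(k\) from Lemma~\ref{lem:decomposition} and \(K\) from Lemma~\ref{lem:dickson}, and put \(r = k + 4K + 2\).
  Since \(\varepsilon \in L(\Gpsi{r})\), it suffices to consider a nonempty \(z \in L(G)\) with a \(k\)-decomposition.
  We show by induction that every node \(Z\) has a derivable subset \(Z^\circ\) such that \(z[Z \setminus Z^\circ]\) is zero-sum free.
  Since \(\psi(Z \setminus Z^\circ) = \psi(Z)\), this implies \(\len{Z \setminus Z^\circ} \leq K\).

  If \(Z\) is a leaf, put \(X = \varnothing\).
  If \(Z\) has children \(Z_1, Z_2\), put \(X = Z_1^\circ \cup Z_2^\circ\).
  In both cases \(\len{Z \setminus X} \leq 2K + 1\), so every set between \(X\) and \(Z\) is a union of at most \(k + 2K + 1\) intervals.
  The set \(X\) is derivable, in the second case by Lemma~\ref{lem:derivable}(i).
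  As long as \(z[Z \setminus X]\) is not zero-sum free, choose a minimal nonempty \(Y \subseteq Z \setminus X\) with \(\psi(Y) = \bm{0}\), and replace \(X\) by \(X \cup Y\).
  Here \(z[Y] \in M_\psi\) and \(\len{Y} \leq 2K + 1\), so \(X\) stays derivable by Lemma~\ref{lem:derivable}(ii).
  Let \(Z^\circ\) be the final set \(X\).

  At the root, \(z[Z \setminus Z^\circ]\) is zero-sum free and has value \(\bm{0}\), so it is empty.
  Thus \([\len{z}]\) is derivable, and the start rule gives \(z \in L(\Gpsi{r})\).
\end{proof}

\section{Proof of Theorem B}\label{sec:b}

In this section \(\psi = \psi_4\), so the four letter counts of a \(k\)-tame set differ pairwise by at most \(k\).

\begin{theoremB}
  No well-nested MCFG generates \(\MIX_4\), or the word problem \(O_3\) of \(\Z^3\).
\end{theoremB}

\begin{proof}
  By Lemma~\ref{lem:decomposition} and \eqref{eq:transfer}, it suffices to find, for each \(k \geq 2\),
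  a nonempty word of \(\MIX_4\) that has no \(k\)-decomposition.

  \proofheading{The word}
  Put \(n = 2k + 1\), \(q = 10k\), and \(N = q^{3n+1}\), and start with \(\ttb^N\).
  For each \(j \in [n]\), insert a block of \(q^{3j-2}\) letters \(\tta\) after every \(q^{3j-1}\)-th letter \(\ttb\).
  Call these blocks the \emph{runs of level \(j\)}.
  Runs inserted at the same place stand side by side, so all runs are disjoint intervals.
  Any interval with more than \(q^{3j-1}\) letters \(\ttb\) contains a run of level \(j\).
  We have inserted \(nN/q \leq N\) letters \(\tta\).
  Add further letters \(\tta\) at the front to obtain a word \(w\) with \(\len{w}_\tta = \len{w}_\ttb = N\).
  Suppose that \(z = w \ttc^N \ttd^N\) has a \(k\)-decomposition.

  \proofheading{A branch with small steps}
  A node with more than \(3k\) positions contains all four letters, so it meets each of the factors \(w\), \(\ttc^N\), and \(\ttd^N\).
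  By Lemma~\ref{lem:cross}(ii), two siblings cannot both do so.
  Descend from the root, always choosing a child of largest size.
  Every step of this branch has at most \(3k\) positions, so there are at least \(4N/(3k) \geq q^{3n}\) steps.
  Choose a window \(V_n\) of size \(q^{3n}\).

  \proofheading{Nested windows}
  Suppose that \(j \in [n]\) and that \(V_j\) is a window of size \(q^{3j}\).
  The set \(P_{V_j}\) is \(k\)-tame and has at least \(q^{3j}\) positions.
  Hence one of its at most \(k\) intervals has at least
  \[
    \frac{q^{3j} - 3k}{4k} > q^{3j-1}
  \]
  letters \(\ttb\), and therefore contains a run \(R_j\) of level \(j\).
  This run meets at least \(q^{3j-2}/(3k) > q^{3j-3}\) steps of \(V_j\).
  By Lemma~\ref{lem:unfinished}(i), it is unfinished throughout a window \(V_{j-1} \subseteq V_j\) of size \(q^{3j-3}\).

  We obtain \(V_n \supseteq \dotsb \supseteq V_0\).
  At the single time in \(V_0\), the \(2k + 1\) disjoint runs \(R_1, \dotsc, R_n\) are all unfinished.
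  This contradicts Lemma~\ref{lem:unfinished}(ii).
\end{proof}

\begin{remark}\label{rem:nonbranching}
  The argument also reproves the result of \cite{BEEGL} used in \cite{Yuy26}:
  no non-branching well-nested MCFG generates \(\MIX_2\).
  For such a grammar, follow the single path of the derivation through the tree built in Lemma~\ref{lem:decomposition}.
  Each step of this branch consists of letters introduced by one rule application, so it has at most \(k\) positions.
  The nested windows, applied to the word \(w\) itself, give the same contradiction.
\end{remark}

\section{Proof of Theorem C}\label{sec:c}

In this section \(\psi = \psi_3\), and \(k \geq 2\) is fixed.
With three letters, a single step may contain a whole run, so some runs may never be unfinished.
We therefore use two kinds of runs at each level: long, rare runs of \(\tta\) and short, frequent runs of \(\ttb\).
Because steps do not cross, the runs of the two kinds cannot all be produced quickly.

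\subsection{The word}

Put
\[
  n = 2k + 1, \qquad q_0 = 21k^3, \qquad q_{j+1} = q_j^{10}, \qquad N = 2^{q_{n+1}} q_n^8.
\]
We define a word
\[
  z = v_0 \ttc v_1 \ttc \dotsm \ttc v_N.
\]
Let \(0 < i < N\).
If \(q_1^6 \nmid i\), put \(v_i = \varepsilon\).
Otherwise, let \(j \in [n]\) be largest with \(q_j^6 \mid i\), and put
\[
  v_i =
  \begin{cases}
    \tta^{q_j^4} & \text{if \(q_j^8 \mid i\),}\\
    \ttb^{q_j^2} & \text{otherwise.}
  \end{cases}
\]
We call the interval occupied by this \(v_i\) an \(\tta\)-run or a \(\ttb\)-run of \emph{level \(j\)}.
These runs contain at most \(N \sum_{j=1}^n q_j^{-4} \leq N/2\) occurrences of each of \(\tta\) and \(\ttb\).
Choose \(v_0 \in \tta^*\) and \(v_N \in \ttb^*\) so that \(z \in \MIX\), and call these two factors the runs of level \(n + 1\).
Both have length at least \(N/2 > q_n^4\).
For \(j \in [n]\), the runs of level at least \(j\) are exactly the \(v_i\) with \(q_j^6 \mid i\).

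\begin{lemma}\label{lem:runs}
  Let \(X\) be a \(k\)-tame set of positions of \(z\).
  \begin{enumerate}
    \item If \(j \in [n]\) and \(\len{X} < q_j^6\), then \(X\) meets at most \(k\) runs of level at least \(j\).
    \item If \(1 \leq \ell \leq q_n^4\) and \(\len{X} > 20k\ell\), then \(X\) contains a letter \(\ttc\),
      meets an \(\tta\)-run longer than \(\ell\), and meets a \(\ttb\)-run longer than \(\ell\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  If an interval has \(x\) letters \(\ttc\), then the indices of the \(v_i\) that it meets lie among \(x + 1\) consecutive integers.
  At most \(x/p + 1\) of these are divisible by a given \(p\).
  Taking \(p = q_j^6\) proves (i).

  For (ii), the \(\tta\)-runs of length at most \(\ell\) contribute at most
  \[
    \sum_{j \in [n],\ q_j^4 \leq \ell} q_j^4 \Bigl(\frac{x}{q_j^8} + 1\Bigr) \leq \frac{x}{2} + 2\ell
  \]
  positions to such an interval.
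  If \(X\) meets no longer \(\tta\)-run, then summing over its maximal intervals gives
  \[
    \len{X}_\ttc \leq \len{X}_\tta + k \leq \tfrac12 \len{X}_\ttc + 2k\ell + k,
  \]
  so \(\len{X}_\ttc \leq 6k\ell\).
  The same calculation, with exponents \(2\) and \(6\) in place of \(4\) and \(8\), applies to \(\ttb\).
  Thus, if any of the three conclusions fails, then \(\len{X}_\ttc \leq 6k\ell\) and \(\len{X} \leq 3\len{X}_\ttc + 2k \leq 20k\ell\).
\end{proof}

\subsection{Nested windows}

Suppose that \(z\) has a \(k\)-decomposition, and fix any branch.
For \(j \in [n + 1]\), a \emph{\(j\)-window} is a window \(V\) of size \(q_j\) such that \(P_V\) meets at most \(k\) runs of level at least \(j\).

\begin{lemma}\label{lem:descent}
  Let \(j \in [n]\).
  Every \((j + 1)\)-window contains a \(j\)-window throughout which some run of level \(j\) is unfinished.
\end{lemma}

\begin{proof}
  Put \(q = q_j\), so that \(q \geq 21k^3\).
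  Let \(U\) be a \((j + 1)\)-window, so that \(\len{U} = q^{10}\).
  Call a run \emph{high} if it meets \(P_U\) and has level greater than \(j\).
  There are at most \(k\) high runs.

  \proofheading{Avoiding large steps}
  The high runs and the gaps around them partition the positions of \(z\) into at most \(2k + 1\) intervals.
  By Lemma~\ref{lem:runs}(ii), a step of \(U\) with more than \(20kq^4\) positions meets three of these intervals:
  a high \(\tta\)-run, a high \(\ttb\)-run, and a gap.
  By Lemma~\ref{lem:cross}(ii), no two steps meet the same three intervals.
  So there are at most \(\binom{2k+1}{3} < q\) such steps.
  Divide \(U\) into \(q\) windows of size \(q^9\).
  In one of them, say \(V\), every step has at most \(20kq^4\) positions.

  Since \(20kq^5 < q^6\), Lemma~\ref{lem:runs}(i) has two consequences.
  Every step of \(V\) meets at most \(k\) runs of level at least \(j\), and every window of size \(q\) inside \(V\) is a \(j\)-window.
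  By Lemma~\ref{lem:unfinished}(i), it suffices to find a run of level \(j\) that meets more than \(q\) steps of \(V\).

  Suppose that there is none.
  Then for each run \(R \subseteq P_V\) of level \(j\) we can choose a step \(P(R)\) of \(V\) that contains at least \(\len{R}/q\) positions of \(R\).

  \proofheading{Two \(\tta\)-runs attached to one high run}
  Removing the high runs from \(P_V\) leaves at most \(2k\) intervals, which together have at least \((q^9 - 2k)/3\) letters \(\ttc\).
  One of these intervals, say \(J\), has at least
  \[
    \frac{q^9 - 2k}{6k} > (k + 1)q^8
  \]
  letters \(\ttc\).
  It therefore contains \(k + 1\) runs \(v_i\) with \(q^8 \mid i\).
  As \(J\) meets no run of level greater than \(j\), these are \(\tta\)-runs of level \(j\).
  For each such run \(R\) we have \(\len{P(R)} \geq q^3 > 20kq^2\).
  By Lemma~\ref{lem:runs}(ii), \(P(R)\) meets a \(\ttb\)-run longer than \(q^2\), which must be high.

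  Hence there are two such runs, \(R\) to the left of \(R'\), for which \(P(R)\) and \(P(R')\) meet the same high \(\ttb\)-run \(Q\).
  We allow \(P(R) = P(R')\).
  Let \(H \subseteq J\) be the smallest interval containing \(R\) and \(R'\).
  It is disjoint from \(Q\).
  The indices of \(R\) and \(R'\) differ by \(hq^8\) for some \(h \geq 1\).
  The runs of level at least \(j\) that meet \(H\) all have level \(j\) and lie inside \(H\).
  Exactly \(h + 1\) of them are \(\tta\)-runs, and exactly \(h(q^2 - 1)\) are \(\ttb\)-runs.

  \proofheading{Counting the \(\ttb\)-runs in between}
  Let \(B\) be one of these \(\ttb\)-runs.
  We claim that \(P(B)\) meets one of these \(h + 1\) \(\tta\)-runs.
  Suppose not.
  Then \(P(B)\) differs from \(P(R)\) and \(P(R')\).
  Since \(\len{P(B)} \geq q > 20kq_{j-1}^4\), Lemma~\ref{lem:runs}(ii) gives a position \(y \in P(B)\) in an \(\tta\)-run of level at least \(j\).
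  By our supposition \(y \notin H\), and \(y \notin Q\) because \(Q\) is a \(\ttb\)-run.

  Assume that \(Q\) lies to the right of \(H\); the other case is the mirror image.
  The runs then appear in the order
  \[
    R < B < R' < Q.
  \]
  If \(y\) lies between \(R'\) and \(Q\), then the order \(B < R' < y < Q\) shows that \(P(B)\) crosses \(P(R')\).
  Otherwise \(y < R < B < Q\) or \(R < B < Q < y\), and \(P(B)\) crosses \(P(R)\).
  Since steps do not cross, the claim follows.

  At most \((h + 1)q\) steps of \(V\) meet these \(\tta\)-runs, and each such step meets at most \(k\) of the runs \(B\).
  Therefore
  \[
    h(q^2 - 1) \leq (h + 1)qk \leq 2hqk,
  \]
  which is false because \(q > 20k\).
\end{proof}

\begin{theoremC}
  No well-nested MCFG generates \(\MIX\), or the word problem \(O_2\) of \(\Z^2\).
\end{theoremC}

\begin{proof}
  By Lemma~\ref{lem:decomposition} and \eqref{eq:transfer}, it suffices to show that \(z\) has no \(k\)-decomposition.
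  Such a decomposition would be a binary tree with \(3N \geq 2^{q_{n+1}}\) leaves, so some branch would contain a window of size \(q_{n+1}\).
  This is an \((n + 1)\)-window, because only two runs have level \(n + 1\) and \(k \geq 2\).
  Apply Lemma~\ref{lem:descent} for \(j = n, n - 1, \dotsc, 1\).
  At any time in the last window, a run of each of the levels \(1, \dotsc, 2k + 1\) is unfinished.
  This contradicts Lemma~\ref{lem:unfinished}(ii).
\end{proof}

\begin{corollary}\label{cor:groups}
  A finitely generated group with a subgroup isomorphic to \(\Z^2\) has no word problem in \(\MCFLwn\).
  In particular, \(\MIX_{d+1}, O_d \notin \MCFLwn\) for every \(d \geq 2\).
\end{corollary}

\begin{proof}
  Combine Theorem~C with \eqref{eq:transfer}.
\end{proof}

\section{Further background}\label{sec:background}

\subsection{Well-nested derivations}

The ingredients of Lemma~\ref{lem:decomposition} are known.
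That all tuples of a nonterminal have the same \(\psi\)-value is an observation of Kanazawa and Salvati \cite[Lemma~2]{KS12},
extended in \cite{Yuy26}.
Binarization of well-nested rules appears in \cite{KS10}, and ordering the parts by their first positions is the device of \cite[Appendix~A]{Yuy26}.

Section~\ref{sec:a} keeps two of Yuyama's ideas: to withhold boundedly many letters until they can be balanced,
and to insert letters in minimal zero-sum groups.
Carrying them out on the positions of one word removes the need to construct and verify an intermediate grammar.
The shape \(w \ttc^N \ttd^N\) in Section~\ref{sec:b}, and the observation that it suppresses branching, are also due to Yuyama \cite[Section~4]{Yuy26}.

\subsection{Non-branching lower bounds}

The proof in \cite{BEEGL} expands one in Gallot's thesis \cite[Chapter~8]{Gal21}.
From these works we take the idea of a word with runs of one letter at many scales and only short runs of the other.
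Their argument carries an inequality about the ends of the components through each step of a derivation in normal form.
The nested windows of Section~\ref{sec:b} replace that argument.

Chistikov and Vyalyi \cite{CV20} proved a closely related result:
Dyck words cannot all be erased pair by pair while the erased positions form boundedly many intervals.
Viewing a derivation as a set of positions that grows with time, and comparing the periods in which different factors are produced, are both present in their work.
Their lower bound is an induction on the width of fragments of a derivation tree.

What is new here, to our knowledge, is the direct count of unfinished runs in Section~\ref{sec:b}
and its extension to branching derivations in Section~\ref{sec:c}.

\section{Conclusion}\label{sec:conclusion}

All three theorems follow from the fact that a well-nested grammar for a subset of \(\Wpsi\) splits each of its words, recursively,
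into noncrossing sets with few intervals and small \(\psi\)-value.
Since \(O_1\) is context-free, Corollary~\ref{cor:groups} shows that \(\Z^d\) has a word problem in \(\MCFLwn\) exactly when \(d \leq 1\).
Our arguments do not decide Marsh's stronger conjecture that \(\MIX\) is not an indexed language (see \cite[Section~1]{Yuy26}),
because Lemma~\ref{lem:decomposition} is proved only for well-nested MCFGs.

\section*{Declaration on the use of generative AI}

This paper, including its proofs, was produced by an AI system.
The proofs have not been refereed or formally verified.

\end{document}
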